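\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Minimising the number of chains in posets without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kleitman conjectured, and Samotij proved, that among all families of a given number of subsets of a finite set, those closest to the middle level contain the fewest chains of length $k$. Samotij's theorem applies to self-dual posets whose automorphisms act transitively on maximal chains and whose degrees satisfy a monotonicity condition. We show that inequalities between degrees alone are enough. Under a weaker monotonicity condition, with no assumption on automorphisms or duality, the convex envelope of the minimum number of $k$-chains is determined by unions of consecutive levels. If the upward and downward degrees interlace, then we find the exact minimum for every size and, when the inequalities are strict, all extremal sets. This contains Samotij's theorem and also settles the problem for affine subspaces of a finite vector space and for arcs of a cycle. These results follow from a two-parameter inequality, which strengthens Kleitman's conjecture even in the boolean lattice and for which our monotonicity condition is necessary. The proof uses no random chains; it reduces $k$-chains to comparable pairs by a rearrangement argument.
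\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the theorems of Sperner~\cite{Sp} and Erd\H{o}s~\cite{Er}, a family of subsets of an $n$-element set that is larger than the union of the $k-1$ middle levels contains a \emph{$k$-chain}, that is, $k$ pairwise comparable members. Kleitman~\cite{Kl} showed that, among families of a given size, the number of $2$-chains is minimised by filling the levels one at a time from the middle outwards, and he conjectured the same for every $k$. After partial results of Das, Gan, and Sudakov~\cite{DGS}, of Dove, Griggs, Kang, and Sereni~\cite{DGKS}, and of Balogh and Wagner~\cite{BW}, the conjecture was proved by Samotij~\cite{Sa}, who also found the extremal families. Li and Wu~\cite{LW} have recently given another proof of the conjecture, using compressions of set families.

Noel, Scott, and Sudakov~\cite{NSS} studied the problem in other posets. For $k=2$, Balogh, Pet\v{r}\'{\i}\v{c}kov\'a, and Wagner~\cite{BPW} showed that the analogue of Kleitman's theorem holds for subspaces of a finite vector space and fails in $\{0,1,2\}^n$. The most general positive result that we know of is the main theorem of~\cite{Sa}. It covers all $k$ and all posets that are \emph{homogeneous} (the automorphism group is transitive on maximal chains), \emph{symmetric} (isomorphic to their reverse), and \emph{descending} (for each $t \ge 1$, the number of elements exactly $t$ levels above $x$ does not increase with the rank of $x$). Its proof uses homogeneity to average over a random maximal chain, and symmetry to compare the unions of levels that this produces. In this paper, we replace all three assumptions by weaker ones that involve only degrees.

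Throughout, $P$ is a finite \emph{graded} poset: all its maximal chains have $n+1$ elements. We write $r$ for the rank function, $P_0, \dotsc, P_n$ for the levels, and $P_I = \bigcup_{i \in I} P_i$. The symbol $[i,j]$ denotes an interval of integers, possibly empty, and $c_k(A)$ is the number of $k$-chains in $A \subseteq P$. For $x \in P$, let
\begin{align*}
  U_s(x) &= |\{y \succ x \colon r(y) \le r(x)+s\}| && \text{for } 0 \le s \le n-r(x), \\
  D_s(x) &= |\{y \prec x \colon r(y) \ge r(x)-s\}| && \text{for } 0 \le s \le r(x).
\end{align*}
Inequalities between these numbers are required or asserted only when both sides are defined. We call $P$ \emph{tapered} if
\[
  r(x) \le r(y) \quad \Longrightarrow \quad U_s(x) \ge U_s(y) \ \text{ and } \ D_s(x) \le D_s(y) \quad \text{for all $s$},
\]
and \emph{strictly tapered} if, in addition, the inequalities are strict when $r(x) < r(y)$ and $s \ge 1$. In a tapered poset, $U_s(x)$ and $D_s(x)$ depend only on $i = r(x)$, and we denote them by $U_s(i)$ and $D_s(i)$. Our first result needs no further assumption.

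\begin{thm}
  \label{thm:envelope}
  Let $P$ be a tapered poset. For every $A \subseteq P$, there is a random interval $I \subseteq [0,n]$ such that $\Ex|P_I| = |A|$ and $c_k(A) \ge \Ex[c_k(P_I)]$ for all $k$. In particular, for every $k$ and every real $\lambda$, the function $A \mapsto c_k(A) - \lambda|A|$ is minimised by a union of consecutive levels.
\end{thm}

Thus the largest convex minorant of $a \mapsto \min\{c_k(A) \colon |A| = a\}$ is the lower convex envelope of the points $(|P_I|, c_k(P_I))$, where $I$ ranges over intervals. To obtain the minimum itself for every $a$, we need a notion of the middle of $P$. A real number $c$ is a \emph{centre} of a tapered poset if, for all $s$,
\[
  U_s(i) \ge D_s(j) \ \text{ when } i+j \le 2c \qquad \text{and} \qquad U_s(i) \le D_s(j) \ \text{ when } i+j \ge 2c.
\]
The centre is \emph{strict} if these inequalities are strict when $i+j \ne 2c$ and $s \ge 1$. Extending the definition in~\cite{Sa}, where $c = n/2$, we call $A \subseteq P$ \emph{centred} (about $c$) if the following hold.
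\begin{enumerate}[label={(\roman*)}]
\item If $x \in A$ and $|r(y)-c| < |r(x)-c|$, then $y \in A$.
\item If $i < j$ and $i+j = 2c$, then $(P_i \cup P_j) \cap A$ or $(P_i \cup P_j) \setminus A$ is an antichain.
\end{enumerate}

\begin{thm}
  \label{thm:centred}
  Let $P$ be a tapered poset with a centre $c$ and let $k \ge 1$. Then every centred set minimises $c_k$ among the subsets of $P$ of its size. If $P$ is strictly tapered, $c$ is a strict centre, and $k \ge 2$, then for each size at which the minimum is positive, the centred sets are the only minimisers.
\end{thm}

A homogeneous, symmetric, and descending poset is tapered with centre $n/2$, and both properties are strict if it is strictly descending. Hence Theorem~\ref{thm:centred} contains both assertions of the main theorem of~\cite{Sa}. It also applies to the arcs of a cycle, which do not form a homogeneous poset, and to affine geometries, which are not symmetric.

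\begin{cor}
  \label{cor:affine}
  Among all families of $a$ nonempty affine subspaces of $\Fq^n$, the number of $k$-chains is minimised by every family whose members have dimensions as close to $n/2-1/4$ as possible. If $k \ge 2$ and the minimum is positive, then there are no other minimisers.
\end{cor}

Both theorems come from a two-parameter inequality, Theorem~\ref{thm:main}, which gives additional information in the boolean lattice too. There, intervals of levels that are not centred turn out to be extremal as well.

\begin{cor}
  \label{cor:boolean}
  Let $0 \le i < n/2 \le j \le n$ and let $\cB$ be the family of all subsets of an $n$-element set whose sizes lie in $[i,j]$. If a family $\cA$ of subsets of the same set has as many members of size less than $n/2$ as $\cB$, and as many members of size at least $n/2$ as $\cB$, then $c_k(\cA) \ge c_k(\cB)$ for every $k$.
\end{cor}

The remaining hypotheses cannot simply be dropped. Among posets whose degrees depend only on ranks, $P$ is tapered if and only if the two-parameter inequality holds for differences of down-sets in two disjoint copies of $P$. In a tapered poset with no centre, such as the poset of faces of the $7$-dimensional cube, there may be no nested sequence of extremal sets. For such posets we determine the convex envelope of the minimum, but not its value at every size.

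Section~\ref{sec:sketch} explains the main idea in a special case. In Section~\ref{sec:definitions}, we state Theorem~\ref{thm:main}, deduce Theorem~\ref{thm:envelope} from it, and treat the examples. In Section~\ref{sec:lemmata}, we derive Theorems~\ref{thm:main} and~\ref{thm:centred} from a lemma on comparable pairs and two facts about degrees, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:limits} justifies the statements of the previous paragraph.

\section{A sketch of the proof}
\label{sec:sketch}

Suppose for the moment that all levels have the same size and that $U_s(i)$ and $D_s(i)$ do not depend on $i$. List $P$ level by level, let $\mu_k(a)$ be the number of $k$-chains among the first $a$ elements, and put $\Delta\mu_k(a) = \mu_k(a) - \mu_k(a-1)$. The function $\Delta\mu_k$ is nondecreasing. Assume that we know the bounds $c_2(A) \ge \mu_2(|A|)$ and $c_{k-1}(A) \ge \mu_{k-1}(|A|)$ for all $A$.

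Given $A$ and $x \in A$, let $f(x)$ be the number of elements of $A$ below $x$, and let $g(x)$ be the number of $(k-1)$-chains in $A$ with least element $x$. Order $A$ as $x_1, \dotsc, x_a$ so that $f$ is nondecreasing. This order extends the partial order. So the sum of $f$ over an initial segment counts the comparable pairs in that segment, and the sum of $g$ over a final segment counts the $(k-1)$-chains in it. Two summations by parts give
\[
  c_k(A) = \sum_{t=1}^a f(x_t)g(x_t) \ge \sum_{t=1}^a f(x_t)\,\Delta\mu_{k-1}(a+1-t) \ge \sum_{t=1}^a \Delta\mu_2(t)\,\Delta\mu_{k-1}(a+1-t),
\]
and the last sum equals $\mu_k(a)$.

In the boolean lattice, the same argument with centred families in place of the first $a$ elements is wasteful. It compares both an initial and a final segment of $A$ with the middle levels, although the two cannot be there simultaneously. We shall therefore assign to a set a \emph{position} as well as a size, in such a way that segments of $A$ inherit positions from $A$, and prove a bound that depends on the position. The induction on $k$ then loses nothing, and the work is moved to the case $k=2$. There we combine Kleitman's matching argument~\cite{Kl} with operations that keep track of the down-set generated by $A$.

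\section{Definitions and the main result}
\label{sec:definitions}

\subsection{Posets}

Let $N_i = |P_i|$ and $\sigma_i = N_0 + \dotsb + N_{i-1}$. We use the notation $P_{<i}$, $P_{\le i}$, $P_{\ge i}$ for the obvious unions of levels. Call $P$ \emph{level-regular} if, for all $i \ne j$, every element of $P_i$ is comparable with the same number $d(i,j)$ of elements of $P_j$. In this case,
\begin{equation}
  \label{eq:double}
  N_i\, d(i,j) = N_j\, d(j,i).
\end{equation}
Every tapered poset is level-regular. Moreover, the ratio $N_{i+1}/N_i = U_1(i)/D_1(i+1)$ is nonincreasing, so there is an $m \in [0,n+1]$ such that
\[
  N_0 \le \dotsb \le N_{m-1} \qquad \text{and} \qquad N_m \ge \dotsb \ge N_n.
\]
We fix any such $m$ and write $P^- = P_{<m}$ and $P^+ = P_{\ge m}$.

\begin{dfn}
  A pair of integers $(\xi,\eta)$ is a \emph{position} of $A \subseteq P$ if $\eta - \xi = |A|$, at most $\xi$ elements of $P^- \setminus A$ lie below some element of $A$, and at most $|P|-\eta$ elements of $P^+ \setminus A$ lie above some element of $A$.
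\end{dfn}

Every $A$ has the \emph{canonical} position $(|P^- \setminus A|, |P^- \cup A|)$. Also, if $\Gamma_1 \subseteq \Gamma_2$ are down-sets, then $\Gamma_2 \setminus \Gamma_1$ has position $(|\Gamma_1|, |\Gamma_2|)$.

For real $0 \le \xi \le \eta \le |P|$ and $0 < \theta < 1$, define
\[
  I_\theta = I_\theta(\xi,\eta) = \{i \in [0,n] \colon \xi < \sigma_i + \theta N_i < \eta\}
  \qquad \text{and} \qquad
  \Phi_k(\xi,\eta) = \int_0^1 c_k(P_{I_\theta}) \, d\theta.
\]
Each $I_\theta$ is an interval, $\Phi_1(\xi,\eta) = \eta-\xi$, and $\Phi_k(\sigma_i,\sigma_{j+1}) = c_k(P_{[i,j]})$.

These notions behave well under reversal of the order. The reverse of a tapered poset is tapered, with $U$ and $D$ interchanged, $P^-$ and $P^+$ interchanged, and a centre $c$ replaced by $n-c$. A position $(\xi,\eta)$ becomes $(|P|-\eta, |P|-\xi)$, with the same value of $\Phi_k$. We refer to this as \emph{duality}; it does not require $P$ to be isomorphic to its reverse.

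\subsection{The main result}

\begin{thm}
  \label{thm:main}
  Let $P$ be a tapered poset. If $(\xi,\eta)$ is a position of $A \subseteq P$, then $c_k(A) \ge \Phi_k(\xi,\eta)$ for every $k \ge 1$.
\end{thm}

Theorem~\ref{thm:envelope} follows by taking the canonical position of $A$ and $I = I_\theta$ for a uniformly random $\theta$.

We turn to the examples. A homogeneous poset is level-regular. If it is descending, that is, $d(i,j) \le d(i-1,j-1)$ for $0 < i < j \le n$, then $U_s(i)$ is nonincreasing in $i$. If it is also symmetric, then $D_s(j) = U_s(n-j)$. Hence it is tapered with centre $n/2$, and strict inequalities in the hypothesis give strict inequalities in the conclusion. In particular, the boolean lattice is tapered. With $m = \lceil n/2 \rceil$, the family $\cA$ in Corollary~\ref{cor:boolean} has canonical position $(\sigma_i,\sigma_{j+1})$, which proves that corollary.

For affine subspaces of $\Fq^n$, ranked by dimension, we have $d(i,i+t) = \qb{n-i}{t}$ and $d(j,j-t) = q^t\qb{j}{t}$, where the brackets are Gaussian coefficients. So this poset is strictly tapered. For $1 \le t \le j$,
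\[
  \qb{j}{t} < q^t\qb{j}{t} < q^t\qb{j}{t} + \qb{j}{t-1} = \qb{j+1}{t}.
\]
Therefore $d(i,i+t) > d(j,j-t)$ if $i+j \le n-1$, and $d(i,i+t) < d(j,j-t)$ if $i+j \ge n$. Thus $n/2-1/4$ is a strict centre, and Corollary~\ref{cor:affine} follows from Theorem~\ref{thm:centred}.

Finally, let $T$ be a nonempty subset of a finite group $G$. Order $G \times [0,n]$ by letting $(g,i) \prec (g',j)$ if $i<j$ and $g^{-1}g'$ lies in the product set $T^{j-i}$. Here $d(i,j) = d(j,i) = |T^{j-i}|$, so the poset is tapered and every real number is a centre. The choice $G = \mathbb{Z}_M$, $T = \{0,-1\}$, $n = M-2$ gives the nonempty proper arcs of an $M$-cycle, ordered by inclusion. This example shows why the averaging in~\cite{Sa} is not available to us. For $M \ge 5$, no random maximal chain is uniform both on the $3$-chains of arcs of sizes $1,2,3$ and on those of sizes $1,3,4$. Indeed, its arc of size $1$ would be the midpoint of its arc of size $3$ with probability $1/2$ by the first requirement, and with probability $1/3$ by the second.

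\section{Lemmata and the derivation of Theorems~\ref{thm:main} and~\ref{thm:centred}}
\label{sec:lemmata}

\subsection{Key lemmata}

In this section and the next, $P$ is tapered. Let $U_s^k(i)$ be the number of $k$-chains in $P_{[i,i+s]}$ that contain a given element of $P_i$, and let $D_s^k(j)$ be the number of $k$-chains in $P_{[j-s,j]}$ that contain a given element of $P_j$. By level-regularity, the choice of the element is irrelevant. We have $U_s^1 = D_s^1 = 1$, $U_s^2 = U_s$, and $D_s^2 = D_s$. The numbers $U_s^k(i)$ and $D_s^k(j)$ are positive exactly when $s \ge k-1$. Our first fact transfers the assumptions on degrees to longer chains.

\begin{fact}
  \label{fact:lift}
  The following hold for every $k \ge 2$.
  \begin{enumerate}[label={\textup{(\alph*)}}]
  \item $U_{s-1}^k(i) \le U_s^k(i)$ and $D_{s-1}^k(j) \le D_s^k(j)$, strictly if $s \ge k-1$.
  \item $U_s^k(i) \ge U_s^k(i+1)$ and $D_s^k(j) \le D_s^k(j+1)$, strictly if $P$ is strictly tapered and $s \ge k-1$.
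  \item If $c$ is a centre, then $U_s^k(i) \ge D_s^k(j)$ for $i+j \le 2c$ and $U_s^k(i) \le D_s^k(j)$ for $i+j \ge 2c$, strictly if the centre is strict, $i+j \ne 2c$, and $s \ge k-1$.
  \end{enumerate}
\end{fact}

The second fact compares upward and downward degrees when there is no centre.

\begin{fact}
  \label{fact:compare}
  If $j < m$, then $s \mapsto U_s(j-s) - D_s(j)$ is nondecreasing on $[0,j]$. Moreover, for $0 \le t \le j-i$, we have $U_t(i) \ge D_t(j)$ if $j < m$, and $U_t(i) \le D_t(j)$ if $i \ge m$.
\end{fact}

The key lemma is the case $k=2$ of Theorem~\ref{thm:main}.

\begin{lemma}
  \label{lemma:pairs}
  If $(\xi,\eta)$ is a position of $A \subseteq P$, then $c_2(A) \ge \Phi_2(\xi,\eta)$.
\end{lemma}

\subsection{Derivation of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The case $k=1$ is an identity and the case $k=2$ is Lemma~\ref{lemma:pairs}. Let $k \ge 3$ and assume the theorem for $k-1$.

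  We first express $\Phi_k$ as the integral of a product. Let $\tau$ be the increasing function with $\tau(\sigma_h + \theta N_h) = h+\theta$ for $h \in [0,n]$ and $0 \le \theta \le 1$. Consider a real $\zeta = \sigma_h + \theta N_h$ with $\xi < \zeta < \eta$ and $0<\theta<1$. Apart from finitely many values of $\zeta$, which we ignore,
  \[
    I_\theta(\xi,\eta) = [h-s, h+s'], \qquad \text{where } s = \lfloor \tau(\zeta)-\tau(\xi) \rfloor \text{ and } s' = \lfloor \tau(\eta)-\tau(\zeta) \rfloor.
  \]
  Put $\varphi(\zeta) = D_s(h)$ and $\psi(\zeta) = U_{s'}^{k-1}(h)$. As $\zeta$ grows, $h$ and $s$ do not decrease and $s'$ does not increase. By Fact~\ref{fact:lift}, the step function $\varphi$ is nondecreasing and the step function $\psi$ is nonincreasing. Inside $P_{I_\theta}$, each of the $N_h$ elements of $P_h$ lies above $\varphi(\zeta)$ elements and is the least element of $\psi(\zeta)$ chains of length $k-1$. Note that $d\zeta = N_h \, d\theta$, that $\varphi$ does not depend on $\eta$, and that $\psi$ does not depend on $\xi$. Counting $2$-chains by their largest elements, $(k-1)$-chains by their least elements, and $k$-chains by their second least elements, we obtain, for all real $\xi \le z \le \eta$,
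  \begin{equation}
    \label{eq:model}
    \Phi_2(\xi,z) = \int_\xi^z \varphi, \qquad \Phi_{k-1}(z,\eta) = \int_z^\eta \psi, \qquad \Phi_k(\xi,\eta) = \int_\xi^\eta \varphi\psi.
  \end{equation}

  For $x \in A$, let $f(x)$ be the number of elements of $A$ below $x$, and let $g(x)$ be the number of $(k-1)$-chains in $A$ with least element $x$. Enumerate $A$ as $x_{\xi+1}, \dotsc, x_\eta$ so that $f$ is nondecreasing. Since $x \prec y$ implies $f(x) < f(y)$, this enumeration extends the partial order. Regard $f$ and $g$ as step functions, with values $f(x_t)$ and $g(x_t)$ between $t-1$ and $t$. Then $c_k(A) = \int_\xi^\eta fg$.

  For an integer $z \in [\xi,\eta]$, the set $A' = \{x_{\xi+1}, \dotsc, x_z\}$ has position $(\xi,z)$. Indeed, an element of $P^- \setminus A'$ that lies below an element of $A'$ is not in $A$, so there are at most $\xi$ such elements, while at most $(\eta-z) + (|P|-\eta)$ elements of $P^+ \setminus A'$ lie above an element of $A'$. Dually, $A \setminus A'$ has position $(z,\eta)$. Lemma~\ref{lemma:pairs}, the inductive hypothesis, and~\eqref{eq:model} give
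  \begin{equation}
    \label{eq:majorise}
    \int_\xi^z f = c_2(A') \ge \int_\xi^z \varphi \qquad \text{and} \qquad \int_z^\eta g = c_{k-1}(A \setminus A') \ge \int_z^\eta \psi.
  \end{equation}
  The function $z \mapsto \int_\xi^z (f-\varphi)$ is concave between consecutive integers, so it is nonnegative for all real $z$ between $\xi$ and $\eta$.

  Now, $f$ is a nonnegative combination of indicator functions of final segments with integer endpoints, and $\psi$ is a nonnegative combination of indicator functions of initial segments. Consequently, by~\eqref{eq:majorise} and~\eqref{eq:model},
  \[
    c_k(A) = \int_\xi^\eta fg \ge \int_\xi^\eta f\psi \ge \int_\xi^\eta \varphi\psi = \Phi_k(\xi,\eta). \qedhere
  \]
\end{proof}

\subsection{Derivation of Theorem~\ref{thm:centred}}
\label{sec:centred}

The case $k=1$ is trivial, so fix $k \ge 2$. Let $F_\lambda(A) = c_k(A) - \lambda|A|$ and call $A$ \emph{$\lambda$-optimal} if it minimises $F_\lambda$ over all subsets of $P$. Such a set minimises $c_k$ among the sets of its size. An interval $I$ is called $\lambda$-optimal, or centred, if $P_I$ is. Let $\deg_A(x)$ be the number of $k$-chains in $A \cup \{x\}$ that contain $x$. If $A$ is $\lambda$-optimal, then
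\begin{equation}
  \label{eq:local}
  \deg_A(x) \le \lambda \ \text{ for } x \in A \qquad \text{and} \qquad \deg_A(x) \ge \lambda \ \text{ for } x \notin A.
\end{equation}
As in~\cite{Sa}, we shall use the fact that the cost of adding an element to a centred set grows with the set.

\begin{proof}[Proof of Theorem~\ref{thm:centred}]
  We begin by moving optimal intervals to the centre.

  \begin{claim}
    \label{claim:shift}
    For every $\lambda$, some centred interval is $\lambda$-optimal. If the centre is strict and $\lambda > 0$, then every $\lambda$-optimal interval is centred.
  \end{claim}

  By Theorem~\ref{thm:envelope}, there is a $\lambda$-optimal interval. Suppose that $[i,j]$ is $\lambda$-optimal and not centred. By duality, we may assume that $i \ge 1$ and $i-1+j > 2c$. With $s = j-i$, Fact~\ref{fact:lift}(c) and~\eqref{eq:local} give
  \[
    U_s^k(i-1) \le D_s^k(j) \le \lambda \le U_{s+1}^k(i-1) \le D_{s+1}^k(j).
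  \]
  We can pass from $[i,j]$ to $[i-1,j-1]$ either through $[i,j-1]$ or through $[i-1,j]$. Hence, for both $t = s$ and $t = s+1$,
  \[
    F_\lambda(P_{[i-1,j-1]}) - F_\lambda(P_{[i,j]}) = N_{i-1}\big(U_t^k(i-1) - \lambda\big) - N_j\big(D_t^k(j) - \lambda\big).
  \]
  Taking $t = s$ if $N_{i-1} > N_j$ and $t = s+1$ otherwise, we see that this difference is nonpositive. The shift decreases the sum of the distances from $c$, so repeating it leads to a centred $\lambda$-optimal interval. If the centre is strict and $\lambda > 0$, then $U_s^k(i-1) < \lambda$, as $U_s^k(i-1)$ is zero or less than $D_s^k(j)$. Also $U_{s+1}^k(i-1) < D_{s+1}^k(j)$, as the left-hand side is positive. The difference is then negative, a contradiction. This proves Claim~\ref{claim:shift}.

  Order $[0,n]$ as $h_1, \dotsc, h_{n+1}$ by nondecreasing distance from $c$ and let $J_\ell = \{h_1, \dotsc, h_\ell\}$. The centred intervals are the sets $J_\ell$ arising from the various ways of breaking ties. Let $\lambda_\ell$ be the number of $k$-chains in $P_{J_\ell}$ through a given element of $P_{h_\ell}$. If $J_\ell = [i,j]$, then $h_\ell$ is an endpoint farthest from $c$, so by Fact~\ref{fact:lift}(c),
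  \begin{equation}
    \label{eq:lambda}
    \lambda_\ell = \max\big\{U_{\ell-1}^k(i), D_{\ell-1}^k(j)\big\}.
  \end{equation}
  By Fact~\ref{fact:lift}(a,b), we have $\lambda_\ell \le \lambda_{\ell+1}$, strictly if $\ell \ge k-1$. If $i<j$ are tied, that is, $i+j = 2c$, then $U_s^k(i) = D_s^k(j)$ and $U_s(i) = D_s(j)$ for all $s \le j-i$. The latter gives $d(i,j) = d(j,i)$, so $N_i = N_j$ by~\eqref{eq:double}. Thus the sequences $(\lambda_\ell)$ and $(N_{h_\ell})$ do not depend on how ties are broken. Since
  \[
    F_\lambda(P_{J_\ell}) = \sum_{t=1}^\ell N_{h_t}(\lambda_t - \lambda),
  \]
  Claim~\ref{claim:shift} yields the following.
  \begin{enumerate}[label={$(*)$}]
  \item All centred intervals with $\ell-1$ or $\ell$ elements are $\lambda_\ell$-optimal. If the centre is strict and $\ell \ge k$, then no other interval is.
  \end{enumerate}

  Every centred set $B$ has one of three forms. Either $P_{J_{\ell-1}} \subseteq B \subseteq P_{J_\ell}$ for some $\ell$, or there are tied ranks $i<j$ and an antichain $Z \subseteq P_i \cup P_j$ such that $B = P_{[i+1,j-1]} \cup Z$ or $B = P_{[i,j]} \setminus Z$. In the last two cases, put $\ell = j-i$ and $\ell = j-i+1$, respectively. In all cases, $B$ is obtained from the levels of a centred interval with $\ell-1$ or $\ell$ elements by adding or removing elements, each of which changes $c_k$ by exactly $\lambda_\ell$. By~$(*)$, the set $B$ is $\lambda_\ell$-optimal. This proves the first assertion of the theorem.

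  For the second assertion, assume that $P$ is strictly tapered and that $c$ is strict. Suppose that $|A| = |B|$ and $c_k(A) = c_k(B) > 0$, with $B$ and $\ell$ as above. No chain in $B$ has more than $\ell$ elements, so $\ell \ge k$. Put $\lambda = \lambda_\ell$; then $A$ is $\lambda$-optimal. If there is only one centred interval with $\ell$ elements, let $K = [i,j]$ be that interval. Otherwise there are two, $[i-1,j]$ and $[i,j+1]$ with $i+j = 2c$, and we let $K = [i,j]$, which is the only centred interval with $\ell-1$ elements. In both cases, $(*)$ shows that if $I$ is a $\lambda$-optimal interval and $y \in P_I \setminus P_K$, then $\deg_{P_I}(y) = \lambda$. A perturbation of $P$ extends this property to all $\lambda$-optimal sets.

  \begin{claim}
    \label{claim:perturb}
    If $S$ is $\lambda$-optimal and $x \in S \setminus P_K$, then $\deg_S(x) = \lambda$.
  \end{claim}

  Let $h = r(x)$ and let $M$ be a large integer. Form $\hat P$ by replacing each element of $P_h$ with $M+1$ incomparable copies and every other element with $M$ incomparable copies. This poset is level-regular, and its degrees divided by $M$ tend to those of $P$. As $P$ is strictly tapered, $\hat P$ is tapered for large $M$. For $T \subseteq P$, the set $\hat T$ of all copies of elements of $T$ satisfies
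  \[
    M^{-k}\big(c_k(\hat T) - \lambda M^{k-1}|\hat T|\big) = F_\lambda(T) + \frac1M \sum_{y \in T \cap P_h} \big(\deg_T(y) - \lambda\big).
  \]
  If $T = P_I$ for an interval $I$ and $M$ is large, then the right-hand side is at least $\min F_\lambda$: the sum vanishes if $I$ is $\lambda$-optimal, and $F_\lambda(P_I) > \min F_\lambda$ otherwise. By Theorem~\ref{thm:envelope} applied to $\hat P$, the same bound holds for $T = S$. Hence the sum is nonnegative for $T = S$. Its terms are nonpositive by~\eqref{eq:local}, so they all vanish. This proves Claim~\ref{claim:perturb}.

  Removing the elements of $A \setminus P_K$ one at a time, we conclude that $A' = A \cap P_K$ is $\lambda$-optimal. Moreover, $\deg_{A'}(x) \le \deg_A(x) = \lambda$ for every $x \in A \setminus P_K$. To restrict such elements, we need one more observation.

  \begin{claim}
    \label{claim:spread}
    If $h+1 > c$, the interval $[h',h]$ has at least $k-1$ elements, and $r(x) \ge h+2$, then $\deg_{P_{[h',h]}}(x) > D_{h+1-h'}^k(h+1)$.
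  \end{claim}

  We may assume that $r(x) = h+2$. If $d(h+2,h) = d(h+1,h)$, then an element of $P_h$ below $x$ lies below every element covered by $x$. This gives $U_1(h) \ge D_1(h+2)$, which is impossible as $2h+2 > 2c$. So there are $y \in P_{h+1}$ and $z \in P_h$, both below $x$, with $z \not\prec y$. Every $(k-1)$-chain of $P_{[h',h]}$ below $y$ lies below $x$, and so does a further one with largest element $z$. This proves Claim~\ref{claim:spread}.

  \smallskip
  \noindent
  \textbf{Case 1. $|K| = \ell-1$.}
  Since $P_K$ is $\lambda_{\ell-1}$-optimal, every $x \in P_K$ satisfies $\deg_{A'}(x) \le \deg_{P_K}(x) \le \lambda_{\ell-1} < \lambda$. Thus $A' = P_K$ by~\eqref{eq:local}. Here $\lambda = D_{\ell-1}^k(j+1) = U_{\ell-1}^k(i-1)$, so Claim~\ref{claim:spread} and its dual show that $A \setminus P_K \subseteq P_{i-1} \cup P_{j+1}$. Each $x \in A \setminus P_K$ already has $\deg_{P_K}(x) = \lambda$. Two comparable elements of $A \setminus P_K$ would lie in a further $k$-chain of $A$, so $A \setminus P_K$ is an antichain and $A$ is centred.

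  \smallskip
  \noindent
  \textbf{Case 2. $|K| = \ell$.}
  Let $Z = P_K \setminus A'$. Both $P_K$ and $A'$ are $\lambda$-optimal, so exactly $\lambda|Z|$ of the $k$-chains of $P_K$ meet $Z$. By~\eqref{eq:local}, every $z \in Z$ has $\deg_{P_K}(z) = \lambda$ and no $k$-chain of $P_K$ contains two elements of $Z$. As $2 \le k \le \ell$, the set $Z$ is an antichain.

  We claim that $\deg_{P_K}(x) < \lambda$ if $x \in P_h$ and $i<h<j$. By duality, we may assume that $h \le c$. Then
  \[
    \deg_{P_K}(x) = \sum_{t=1}^k D_{h-i}^t(h)\, U_{j-h}^{k+1-t}(h) < \sum_{t=1}^k U_{h-i}^t(i)\, U_{j-h}^{k+1-t}(h) \le U_{j-i}^k(i) \le \lambda.
  \]
  The first inequality is Fact~\ref{fact:lift}(c), and it is strict in the term $t = \min\{k, h-i+1\}$. For the second, note that the largest element of a $t$-chain in $P_{[i,h]}$ is at most some $y \in P_h$, and the chain can be continued by any $(k-t)$-chain of $P_K$ above $y$. It follows that $Z \subseteq P_i \cup P_j$. If $i+j \ne 2c$, then Fact~\ref{fact:lift}(c) and~\eqref{eq:lambda} confine $Z$ to whichever of these two levels is farther from $c$. Hence $A'$ is centred.

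  It remains to show that $\deg_{A'}(x) > \lambda$ for every $x \notin P_K$, since then $A = A'$. By duality, we may assume that $r(x) > j$. Replacing $x$ with an element below it, we may assume that $r(x) = j+1$. As $K$ is the only centred interval of its size, $i+j+1 > 2c$. If $x$ covers no element of $Z$, then
  \[
    \deg_{A'}(x) \ge D_{\ell-1}^k(j+1) > \lambda
  \]
  by Fact~\ref{fact:lift}(b,c) and~\eqref{eq:lambda}. So suppose that $x$ covers some $y \in Z$. Then $\lambda = D_{\ell-1}^k(j)$ and $i+j \ge 2c$, so $j > c$. As $Z$ is an antichain, $A'$ contains $\lambda$ chains of length $k-1$ below $y$. If $x$ also covers some $y' \in A'$, then $A' \cap P_{[i+1,j]}$ contains a further $(k-1)$-chain below $x$, with largest element $y'$. Otherwise, all elements covered by $x$ lie in the antichain $Z$, so all elements of $P_{[i,j-1]}$ below $x$ lie in $A'$. Claim~\ref{claim:spread} with $h = j-1$ now gives $\deg_{A'}(x) > D_{\ell-1}^k(j) = \lambda$.
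\end{proof}

\section{The proofs}
\label{sec:proofs}

\begin{proof}[Proof of Fact~\ref{fact:lift}]
  Part (a) holds because every element lies in a chain that meets all levels. We prove (b) and (c) by induction on $k$; for $k=2$, they are the definitions. By duality, it is enough to prove the first inequality of each. We have
  \[
    U_s^{k+1}(i) = \sum_{t=1}^s d(i,i+t)\, U_{s-t}^k(i+t).
  \]
  By (a) and (b) for $k$, the factor $U_{s-t}^k(i+t)$ is nonnegative and nonincreasing in $t$. The partial sums of the coefficients $d(i,i+t)$ are the numbers $U_t(i)$. By summation by parts, the sum does not increase if we replace these coefficients with a sequence whose partial sums are no larger. Therefore,
  \[
    U_s^{k+1}(i) \ge \sum_{t=1}^s d(i+1,i+1+t)\, U_{s-t}^k(i+t) \ge U_s^{k+1}(i+1)
  \]
  and, if $i+j \le 2c$,
  \[
    U_s^{k+1}(i) \ge \sum_{t=1}^s d(j,j-t)\, U_{s-t}^k(i+t) \ge \sum_{t=1}^s d(j,j-t)\, D_{s-t}^k(j-t) = D_s^{k+1}(j).
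  \]
  In each line, the second inequality applies the inductive hypothesis term by term. Under the strictness assumptions, if $s \ge k$, it is strict in the term $t=1$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:compare}]
  Let $1 \le s \le j < m$. Since $N_{j-s} \le N_j$, identity~\eqref{eq:double} gives $d(j-s,j) \ge d(j,j-s)$. Thus
  \[
    U_s(j-s) - U_{s-1}(j-s+1) \ge U_s(j-s) - U_{s-1}(j-s) = d(j-s,j) \ge D_s(j) - D_{s-1}(j),
  \]
  which is the first assertion. The function in question vanishes at $s=0$, so $U_t(i) \ge U_t(j-t) \ge D_t(j)$ for $t \le j-i$. The case $i \ge m$ is dual.
\end{proof}

For Lemma~\ref{lemma:pairs}, we need the following exchange step. It is a form of Kleitman's matching argument~\cite{Kl}; see also~\cite[Section~2]{BPW}. We write $S_i = S \cap P_i$, and $e(X,Y)$ for the number of comparable pairs between subsets $X$ and $Y$ of two different levels.

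\begin{lemma}
  \label{lemma:exchange}
  Let $S \subseteq P$ and suppose that $S \cap P_{\ge h}$ is not a down-set of $P_{\ge h}$. Then there are $h \le i < j$ and nonempty sets $X \subseteq S_j$ and $Y \subseteq P_i \setminus S$ of equal size with the following properties.
  \begin{enumerate}[label={\textup{(\roman*)}}]
  \item Every element of $Y$ lies below an element of $X$. Every element of $X$ is maximal in $S$ and lies above at least $D_{j-i-1}(j)$ elements of $S$.
  \item For some $t \in \{j-i-1, j-i\}$,
    \[
      c_2\big((S \setminus X) \cup Y\big) - c_2(S) \le |X| \cdot \big(U_t(i) - D_t(j)\big).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Call a pair $y \prec x$ \emph{bad} if $x \in S$, $y \notin S$, and $r(y) \ge h$. Choose a bad pair with $j = r(x)$ as large as possible and, subject to this, with $i = r(y)$ as large as possible. Consider the bipartite graph formed by the bad pairs between $P_i$ and $P_j$, without isolated vertices. If $y \in P_i$ is a vertex of this graph, then all elements of $S$ above $y$ have rank at most $j$. If $x \in P_j$ is a vertex, then all elements of $P_{[i+1,j-1]}$ below $x$ belong to $S$. So (i) holds whenever $X \subseteq P_j$ and $Y \subseteq P_i$ are the two sides of a matching in this graph.

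  Let $W$ be an inclusion-minimal nonempty set of vertices, contained in one side, whose neighbourhood satisfies $|N(W)| \le |W|$. It exists because the larger side has this property. Every nonempty proper subset $W'$ of $W$ has $|N(W')| > |W'|$, and there are no isolated vertices. Hence $|N(W)| = |W|$, and Hall's theorem gives a perfect matching between $W$ and $N(W)$. Let $X \subseteq P_j$ and $Y \subseteq P_i$ be its sides, so that $X = N(Y)$ or $Y = N(X)$.

  If $y \prec x$ are matched, then every element of $S$ below $y$ is below $x$. Comparing the pairs gained and lost rank by rank, we get
  \[
    c_2\big((S \setminus X) \cup Y\big) - c_2(S) \le |X|\big(U_{j-i-1}(i) - D_{j-i-1}(j)\big) + e(Y, S_j \setminus X) - e(S_i, X).
  \]
  If $X = N(Y)$, then $e(Y, S_j \setminus X) = 0$, and (ii) holds with $t = j-i-1$. If $Y = N(X)$, then $e(S_i,X) = |X|\,d(j,i) - e(Y,X)$, whereas $e(Y, S_j \setminus X) \le |Y|\,d(i,j) - e(Y,X)$. So (ii) holds with $t = j-i$.
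\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:pairs}]
  We may assume that $A \ne \emptyset$. Define ranks $p \le q$ by $\sigma_p \le \xi < \sigma_{p+1}$ and $\sigma_q < \eta \le \sigma_{q+1}$. If $p = q$, then $\Phi_2(\xi,\eta) = 0$, so assume that $p<q$. Put $\theta_1 = (\xi-\sigma_p)/N_p$ and $\theta_2 = (\eta-\sigma_q)/N_q$. The interval $I_\theta$ consists of $[p+1,q-1]$, together with $p$ if $\theta > \theta_1$ and with $q$ if $\theta < \theta_2$. If $\theta_2 \le \theta_1$, then it never contains both $p$ and $q$, and we put $s = q-p-1$. Otherwise, it always contains at least one of them, and we put $s = q-p$. Let
  \[
    \alpha = U_s(p), \qquad \beta = D_s(q), \qquad B = P_{[p,q-1]}.
  \]
  In both cases, $c_2(P_{I_\theta})$ is obtained from $c_2(B)$ by subtracting $\alpha N_p$ if $p \notin I_\theta$ and adding $\beta N_q$ if $q \in I_\theta$. Hence
  \begin{equation}
    \label{eq:affine}
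    \Phi_2(\xi,\eta) = c_2(B) - \alpha(\xi-\sigma_p) + \beta(\eta-\sigma_q).
  \end{equation}

  We may assume that $p<m$ and $\alpha \ge \beta$. Indeed, if $q<m$, then $\alpha \ge \beta$ by Fact~\ref{fact:compare}. The case $p \ge m$ is dual to this one. In the remaining case $p < m \le q$, duality allows us to interchange $\alpha$ and $\beta$. Put $\rho = \alpha-\beta \ge 0$ and $h = \min\{m,q\}$, so that $p < h \le q$.

  For a down-set $\Gamma$ of $P$ and a set $S \subseteq \Gamma$, define
  \[
    E(S,\Gamma) = c_2(S) - \beta|S| + \rho\,|(\Gamma \setminus S) \cap P^-|.
  \]
  We shall prove that, for all such pairs,
  \begin{equation}
    \label{eq:goal}
    E(S,\Gamma) \ge c_2(B) - \beta|B| + \rho\sigma_p = c_2(B) + \alpha\sigma_p - \beta\sigma_q.
  \end{equation}
  This suffices. Indeed, if $\Gamma$ is the down-set generated by $A$, then the definition of a position gives
  \[
    E(A,\Gamma) \le c_2(A) - \beta(\eta-\xi) + \rho\xi = c_2(A) + \alpha\xi - \beta\eta,
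  \]
  and the lemma follows from~\eqref{eq:affine} and~\eqref{eq:goal}. In the first two steps below, we modify $(S,\Gamma)$ without increasing $E$. In the third, we verify~\eqref{eq:goal} for the resulting pair.

  \smallskip
  \noindent
  \textbf{Step 1. The levels below $h$.}
  For $j = 0, 1, \dotsc, h$ in turn, we arrange that
  \begin{equation}
    \label{eq:floor}
    P_{<j} \subseteq \Gamma \qquad \text{and} \qquad S \cap P_{<j} \text{ is an up-set of } P_{<j}.
  \end{equation}
  This is vacuous for $j=0$. Suppose that it holds for some $j<h$. We perform three operations.

  First, delete from $S$, in order of increasing rank, all elements of rank less than $j-s$, keeping $\Gamma$ unchanged. By~\eqref{eq:floor}, when an element of rank $i$ is deleted, at least $U_s(i)$ elements of $S$ lie above it. As $i < q-s \le p+1$, we have $U_s(i) \ge \alpha$. So each deletion changes $E$ by at most $-\alpha+\beta+\rho = 0$.

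  Second, add all elements of $P_j \setminus \Gamma$ to both $S$ and $\Gamma$. The set $\Gamma$ remains a down-set and $\Gamma \setminus S$ does not change. An added element lies below no element of $S$, because it was not in $\Gamma$. By the first operation, it lies above at most $D_{\min\{s,j\}}(j) \le D_s(q) = \beta$ elements of $S$. So $E$ does not increase, and now $P_{\le j} \subseteq \Gamma$.

  Third, as long as $S \cap P_{\le j}$ is not an up-set of $P_{\le j}$, use the dual of Lemma~\ref{lemma:exchange} to replace some elements of $S$ of rank $i$ with equally many elements of rank $i'$, where $i < i' \le j < m$. For each replaced element, $c_2(S)$ changes by at most $D_t(i') - U_t(i)$, where $t \le i'-i$, and this is nonpositive by Fact~\ref{fact:compare}. We keep $\Gamma$, so the other terms of $E$ do not change. The sum of the ranks in $S$ increases, so the process stops. At that point, \eqref{eq:floor} holds for $j+1$.

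  \smallskip
  \noindent
  \textbf{Step 2. The levels from $h$ upwards.}
  From now on, $\Gamma$ is always the down-set generated by $S \cup P_{<h}$; shrinking $\Gamma$ to this set does not increase $E$. Suppose that $S \cap P_{\ge h}$ is not a down-set of $P_{\ge h}$, and take $i$, $j$, $t$, $X$, $Y$ from Lemma~\ref{lemma:exchange}. We shall either delete $X$ from $S$ or replace it with $Y$. By part (i) of that lemma, neither operation adds an element to $\Gamma \setminus S$, and the second removes from it all $|X|$ elements of $Y$.

  If $i \ge m$, replace $X$ with $Y$. By Fact~\ref{fact:compare}, this does not increase $c_2(S)$, and so it does not increase $E$. If $i<m$, then $h = q \le i < m$, and there are two possibilities. If $j-i-1 \ge s$, delete $X$. Each deleted element lies above at least $D_s(j) \ge \beta$ elements of $S$, so $E$ does not increase. Otherwise $t \le j-i \le s$, and we replace $X$ with $Y$. Since $P$ is tapered and $q-s \ge p$, Fact~\ref{fact:compare} gives
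  \[
    U_t(i) - D_t(j) \le U_t(q-t) - D_t(q) \le U_s(q-s) - D_s(q) \le \alpha - \beta = \rho.
  \]
  So $c_2(S)$ grows by at most $\rho|X|$, while the last term of $E$ drops by at least $\rho|X|$, because $Y \subseteq P^-$.

  Each of these operations decreases the sum of the ranks in $S$ and leaves $S \cap P_{<h}$ unchanged. So we eventually reach a set $S$ such that $S \cap P_{<h}$ is an up-set of $P_{<h}$ and $S \cap P_{\ge h}$ is a down-set of $P_{\ge h}$. Call such a set \emph{compressed}, and note that $B$ is compressed.

  \smallskip
  \noindent
  \textbf{Step 3. Compressed sets.}
  For a compressed $S$, we have $\Gamma \setminus S = P_{<h} \setminus S$, and therefore
  \[
    E = \rho\sigma_h + \sum_{i<h} \big(U_{h-1-i}(i) - \alpha\big)|S_i| + \sum_{j \ge h} \big(D_{j-h}(j) - \beta\big)|S_j| + \sum_{i<h \le j} e(S_i,S_j).
  \]
  We estimate the terms of the last sum by
  \begin{equation}
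    \label{eq:cross}
    e(S_i,S_j) \ge
    \begin{cases}
      d(i,j)|S_i| + d(j,i)|S_j| - N_i\,d(i,j) & \text{if } j-i \le s, \\
      0 & \text{if } j-i > s.
    \end{cases}
  \end{equation}
  The first estimate is inclusion--exclusion, and it is an equality if $S_i = P_i$ or $S_j = P_j$. For $S = B$, all the estimates~\eqref{eq:cross} are equalities. Indeed, if $i<p$ and $j \ge q$, then $j-i > s$, and if $p \le i < j \le q-1$, then $j-i \le s$.

  Substituting~\eqref{eq:cross}, we obtain $E \ge C + \sum_{i=0}^n \gamma_i|S_i|$, with equality for $S = B$. Here $C$ does not depend on $S$, and
  \[
    \gamma_i =
    \begin{cases}
      U_{\max\{h-1-i,\, \min\{s,n-i\}\}}(i) - \alpha & \text{if } i<h, \\
      D_{\max\{i-h,\, \min\{s,i\}\}}(i) - \beta & \text{if } i \ge h.
    \end{cases}
  \]
  If $i<p$ or $i \ge q$, then the subscript is at least $s$, and $\gamma_i \ge 0$ because $P$ is tapered. If $p \le i \le q-1$, then the subscript is at most $s$, as $p<h \le q$ and $s \ge q-p-1$, and so $\gamma_i \le 0$. Consequently, $\sum_i \gamma_i|S_i| \ge \sum_i \gamma_i|B \cap P_i|$. Thus $E$ is at least its value at $B$, which is the right-hand side of~\eqref{eq:goal}.
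\end{proof}

\section{Sharpness and the role of the hypotheses}
\label{sec:limits}

\subsection{The bound in Theorem~\ref{thm:main}}

This bound cannot be improved in terms of the degrees and the relative sizes of the levels. Let $0 \le \xi \le \eta \le |P|$ be integers and let $M$ be a common multiple of $N_0, \dotsc, N_n$. Then $I_\theta(\xi,\eta)$ is constant for $(t-1)/M < \theta < t/M$. In the disjoint union of $M$ copies of $P$, take this interval of levels in the $t$th copy, for each $t \in [1,M]$. The resulting set has position $(M\xi, M\eta)$ and attains the bound for all $k$ simultaneously.

\subsection{The taper}

Note that $\Phi_2$ is defined in every graded poset. The next proposition shows that, among level-regular posets, the hypothesis of Theorem~\ref{thm:main} cannot be weakened to another condition on degrees.

\begin{prop}
  Let $P$ be level-regular and let $Q$ be the disjoint union of two copies of $P$. Then $P$ is tapered if and only if all down-sets $\Gamma_1 \subseteq \Gamma_2$ of $Q$ satisfy $c_2(\Gamma_2 \setminus \Gamma_1) \ge \Phi_2(|\Gamma_1|, |\Gamma_2|)$, where $\Phi_2$ is computed in $Q$.
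\end{prop}

\begin{proof}
  If $P$ is tapered, then so is $Q$, and Theorem~\ref{thm:main} applies. Otherwise, by duality, we may assume that $D_s(j) > D_s(j+1)$ for some $1 \le s \le j < n$. Denote the copies by $P'$ and $P''$, and let $\Gamma_1 = P'_{<j-s} \cup P''_{\le j-s}$ and $\Gamma_2 = Q_{\le j}$. For this pair, the inequality is an equality. Now replace one element of $P'_j$ in $\Gamma_2$ with an element of $P''_{j+1}$. The result is a down-set of the same size, and $c_2(\Gamma_2 \setminus \Gamma_1)$ changes by $D_s(j+1) - D_s(j) < 0$.
\end{proof}

In every homogeneous poset, the random chain argument of~\cite{Sa} shows that $c_k(A) - \lambda|A|$ is minimised by some union of levels, not necessarily consecutive ones. One might hope that this weaker form of Theorem~\ref{thm:envelope} holds in all level-regular posets. It does not.

To see this, let $P_1$ consist of two classes $Z$ and $Z'$ of six elements each, let $P_2$ consist of classes $Y_1, \dotsc, Y_4$ of four elements each, and let $P_3$ consist of classes $X_1, \dotsc, X_4$ of two elements each. Put $Z$ below $Y_1 \cup Y_2$, put $Z'$ below $Y_3 \cup Y_4$, and put $Y_u$ below $X_v$ whenever $u \ne v$. Between any two of these three levels there are $96$ comparable pairs. Add a level $P_0$ of $36$ elements, each below all but one element of $P_1$, and a level $P_4$ of $48$ elements, each above all but one element of $P_3$, distributing the exceptions evenly. The order generated by these relations is graded and level-regular.

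Take $k=2$ and $\lambda = 90$. Each element of $P_0 \cup P_4$ is comparable with at most $83$ others, so the best union of levels contains $P_0 \cup P_4$. An element of $P_1$, $P_2$, $P_3$ is comparable with $\lambda-9$, $\lambda-6$, $\lambda-12$ elements of $P_0 \cup P_4$, respectively. Hence adding one of these levels to $P_0 \cup P_4$ changes $c_2(A) - \lambda|A|$ by $-108$, $-96$, $-96$, respectively, and each pair of added levels contributes a further $96$. The best total change is $-108$. On the other hand, the set $Z \cup Y_3 \cup Y_4 \cup X_3 \cup X_4$ contains $40$ comparable pairs, and adding it gives the change $40 - 54 - 48 - 48 = -110$.

\subsection{The centre}

Let $P$ be the poset of nonempty faces of the $7$-dimensional cube, ranked by dimension. It is homogeneous, and it is strictly tapered because $d(i,i+t) = \binom{7-i}{t}$ and $d(j,j-t) = 2^t\binom{j}{t}$. Its first five levels have $128$, $448$, $672$, $560$, and $280$ elements, and
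\[
  |P_{[0,3]}| = 1808, \quad c_2(P_{[0,3]}) = 20832, \qquad |P_{[1,4]}| = 1960, \quad c_2(P_{[1,4]}) = 30688.
\]
Take $k=2$ and $\lambda = 9856/152$, so that $64 < \lambda < 65$ and these two sets have the same value of $F_\lambda$. Let $[i,j]$ be a $\lambda$-optimal interval. A face of positive dimension lies below at most $63$ others, so $i \le 1$ by~\eqref{eq:local}. A face of dimension $j \ge 1$ has $3^j-1$ proper faces, of which $3^j-2^j-1$ are not vertices. Using~\eqref{eq:local} again, we find that $[i,j]$ is $[0,3]$ or $[1,4]$. By Theorem~\ref{thm:envelope}, both are $\lambda$-optimal.

Now let $A$ minimise $c_2$ among the sets of size $1808$, or among those of size $1960$. Then $A$ is $\lambda$-optimal. Apply Theorem~\ref{thm:main} to its canonical position, with $m=2$. Almost every $I_\theta$ must be $\lambda$-optimal, and the size of $A$ determines which of the two intervals it is. Thus $|P^- \setminus A| = 0$ in the first case and $|P^- \setminus A| = 128$ in the second. So no extremal set of size $1808$ is contained in an extremal set of size $1960$. In particular, the existence of a centre in Theorem~\ref{thm:centred} cannot be traded for a different order of filling the levels.

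\begin{thebibliography}{99}

\bibitem{BPW}
J.~Balogh, \v{S}.~Pet\v{r}\'{\i}\v{c}kov\'a, and A.~Z. Wagner, \emph{Families in posets minimizing the number of comparable pairs}, arXiv:1703.05427.

\bibitem{BW}
J.~Balogh and A.~Z. Wagner, \emph{Kleitman's conjecture about families of given size minimizing the number of $k$-chains}, Adv. Math. \textbf{330} (2018), 229--252.

\bibitem{DGS}
S.~Das, W.~Gan, and B.~Sudakov, \emph{Sperner's theorem and a problem of Erd\H{o}s, Katona and Kleitman}, Combin. Probab. Comput. \textbf{24} (2015), 585--608.

\bibitem{DGKS}
A.~P. Dove, J.~R. Griggs, R.~J. Kang, and J.-S. Sereni, \emph{Supersaturation in the Boolean lattice}, Integers \textbf{14A} (2014), Paper A4.

\bibitem{Er}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Kl}
D.~Kleitman, \emph{A conjecture of Erd\H{o}s--Katona on commensurable pairs among subsets of an $n$-set}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, pp.~215--218.

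\bibitem{LW}
Y.~Li and Y.~Wu, \emph{Proof of Frankl's conjectures on $k$-Sperner families with bounded unions}, arXiv:2612.34910.

\bibitem{NSS}
J.~A. Noel, A.~Scott, and B.~Sudakov, \emph{Supersaturation in posets and applications involving the container method}, J. Combin. Theory Ser. A \textbf{154} (2018), 247--284.

\bibitem{Sa}
W.~Samotij, \emph{Subsets of posets minimising the number of chains}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7259--7274.

\bibitem{Sp}
E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
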